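\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ct}{\,\tilde\otimes\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bL}{\bar\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DoS}{DoS}
\DeclareMathOperator{\Med}{Med}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
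\numberwithin{equation}{section}

\title{Minimax Rates for Separable Expansions under a Fourth Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariance of a random surface can be estimated by keeping $R$ terms of a separable expansion. The statistical gain from doing so is well documented for light-tailed data. We determine it when the surface has only a finite fourth moment. We construct an $R$-separable estimator, with no tuning parameter other than $R$, whose error is at most the approximation error plus an explicit variance term. The bound holds for every covariance and involves neither spectral gaps nor dimensions. For every $R\ge2$ and every prescribed bound on the spectrum of a fourth-order variance operator, the variance term is minimax optimal in large samples, up to a universal constant. Under bounded kurtosis the variance grows like $\sqrt R$ rather than $R$. On a $K_1\times K_2$ grid, with covariance bounded by the identity, the minimax risk is then of order $K_1K_2\min\{1,\sqrt R\,(K_1+K_2)/N\}$ for all sample sizes $N$. In this setting, truncating the empirical covariance can bring no gain at all.
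\end{abstract}

\section{Introduction}

We study nonparametric estimation of the covariance $C$ of a random surface $X$ from independent copies $X_1,\dots,X_N$. The surface is a random element of a product $\cH=\cH_1\otimes\cH_2$ of Hilbert spaces, for instance a square-integrable function of time and space. Every such covariance has a \emph{separable expansion}
\[
C=\sum_{r\ge1}\sigma_r\,A_r\ct B_r ,\qquad \sigma_1\ge\sigma_2\ge\dots\ge0,
\]
with orthonormal systems of operators $(A_r)$ on $\cH_1$ and $(B_r)$ on $\cH_2$. Keeping $R$ terms leaves a Hilbert--Schmidt error $b_R=(\sum_{r>R}\sigma_r^2)^{1/2}$.

Masak, Sarkar and Panaretos \cite{MSP} proposed the estimator $\widehat C_{R,N}$ that keeps $R$ terms in the expansion of the empirical covariance $\widehat C_N$. Their main theorem assumes $\E\|X\|^4<\infty$ and $\sigma_1>\dots>\sigma_{R+1}$, and gives
\begin{equation}\label{eq:msp}
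\|\widehat C_{R,N}-C\|_2\le b_R+\mathcal O_{\mathbb P}\Big(\frac{a_R}{\sqrt N}\Big),\qquad
a_R=\|C\|_2\sum_{r\le R}\frac{\sigma_r}{\min\{\sigma_{r-1}^2-\sigma_r^2,\ \sigma_r^2-\sigma_{r+1}^2\}} .
\end{equation}
The gaps are easy to remove, since the triangle inequality gives $\|\widehat C_{R,N}-C\|_2\le b_R+2\|\widehat C_N-C\|_2$. However, neither bound shows any advantage over $\widehat C_N$. The real question is how much variance an $R$-separable estimator can save.

The existing answers need light tails. For Gaussian data on a $K_1\times K_2$ grid, Tsiligkaridis and Hero \cite{TH} obtained a squared error of order $R(K_1^2+K_2^2)/N$, up to logarithmic and higher-order terms. Puchkin and Rakhuba \cite{PR} replaced the grid sizes by effective ranks. Patarusau et al.\ \cite{PPRN} refined this using partial traces, and allowed for misspecification and three-way data. Both papers assume exponential moments for all quadratic forms of $X$.

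For heavy tails, one can appeal to the general matrix mean estimators of Minsker \cite{M18} or Catoni and Giulini \cite{CG}. These control an operator norm, and truncating them leads to a variance bound that is linear in $R$. We shall see that this can be too large by a factor $\sqrt R$.

In this article we answer the question under the moment assumption of \cite{MSP} alone. The answer depends on the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of a fourth-order variance operator $\Gamma$, defined in Section~\ref{sec:back}. Our contributions are as follows.

\begin{enumerate}
\item We construct an $R$-separable estimator with root mean squared error at most $b_R+c\sqrt{\ell_R\Lambda(R)/N}$ as soon as $N\gtrsim\ell_R$ (Theorem~\ref{thm:upper}). Here $\Lambda(m)$ is $\lambda_1+\dots+\lambda_m$, or any regular upper bound on it, and
\begin{equation}\label{eq:ell}
\ell_R=\sup_{m\ge R}\ell_R(m),\qquad \ell_R(m)=\log\Big(\frac{em}R\Big)\Big/\log\Big(\frac{e\,m\Lambda(R)}{R\,\Lambda(m)}\Big).
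\end{equation}
The estimator does not use $\Lambda$.

\item For every $\Lambda$ and every $R\ge2$, we show that $\ell_R\Lambda(R)/N$ is the minimax risk for large $N$, up to universal constants (Theorem~\ref{thm:lower}). Thus even the ratio of logarithms in \eqref{eq:ell} is of the correct order.

\item Under bounded kurtosis, we show that the variance grows like $\sqrt R$. A second estimator attains this rate with a small constant and can be computed directly from the surfaces (Theorem~\ref{thm:kurt}).

\item For bounded kurtosis on a grid, we find the minimax risk for all $K_1,K_2,R$ and $N$. We also show that $\widehat C_{R,N}$ can be as poor as the empirical covariance, so a change of estimator is necessary (Theorem~\ref{thm:grid}).
\end{enumerate}

All proofs are given in the appendices.

\section{Mathematical Background}\label{sec:back}

All Hilbert spaces are real and separable. We write $\|\cdot\|_p$ for the Schatten norms, $\cS_2$ for the Hilbert--Schmidt class and $\preceq$ for the semi-definite order. Projections are orthogonal. The symbols $\lesssim$ and $\asymp$ hide universal constants.

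We identify $x\in\cH$ with a Hilbert--Schmidt operator from $\cH_2$ to $\cH_1$. The operator $A\ct B$ on $\cH$ maps $u\otimes v$ to $Au\otimes Bv$. To each $G\in\cS_2(\cH)$ we associate an operator $\sG:\cS_2(\cH_2)\to\cS_2(\cH_1)$, always denoted by the matching script letter, through
\[
\langle A,\sG B\rangle=\langle G,A\ct B\rangle .
\]
Thus $\sG B$ is the partial inner product of \cite{MSP}. For matrices, $G\mapsto\sG$ is the rearrangement of \cite{VP}. This map is a Hilbert--Schmidt isometry, and for $G=x\otimes x$ it gives $\sG B=xBx^*$.

The \emph{scores} $\sigma_r(G)$ are the singular values of $\sG$, and the \emph{degree-of-separability} $\DoS(G)$ is its rank. We call $G$ \emph{$R$-separable} if $\DoS(G)\le R$. Truncating the singular value decomposition gives a best $R$-separable approximation $[G]_R$. We shall use the norms
\[
\|G\|_{(r)}=\Big(\sum_{j\le r}\sigma_j(G)^2\Big)^{1/2}=\sup\{\langle G,U\rangle:\ \|U\|_2\le1,\ \DoS(U)\le r\}
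\]
and the self-adjoint dilation
\[
\dil(G)=\begin{pmatrix}0&\sG\\ \sG^*&0\end{pmatrix}\quad\text{on }\cS_2(\cH_1)\oplus\cS_2(\cH_2).
\]
The non-zero eigenvalues of $\dil(G)$ are the non-zero numbers $\pm\sigma_r(G)$.

Throughout, $\E\|X\|^4<\infty$ and the mean of $X$ is unknown. We remove the mean by pairing the observations:
\[
W_i=(X_{2i-1}-X_{2i})/\sqrt2,\qquad Z_i=W_i\otimes W_i .
\]
The $Z_i$ are i.i.d.\ with mean $C$. We write $W$ and $Z$ for generic copies. The \emph{variance operator} is
\[
\Gamma=\E\big[\dil(Z-C)^2\big]=\Gamma_1\oplus\Gamma_2,\qquad
\Gamma_1=\E(\sZ-\sC)(\sZ-\sC)^*,\quad \Gamma_2=\E(\sZ-\sC)^*(\sZ-\sC).
\]
It is positive semi-definite, with $\tr\Gamma=2\E\|Z-C\|_2^2\le8\E\|X\|^4$. Its eigenvalues are denoted by $\lambda_1\ge\lambda_2\ge\cdots$.

\begin{definition}
A \emph{profile} is a non-decreasing function $\Lambda:\{1,2,\dots\}\to(0,\infty)$ such that $\bL(m)=\Lambda(m)/m$ is non-increasing. The law of $X$ is \emph{dominated} by $\Lambda$ if $\lambda_1+\dots+\lambda_m\le\Lambda(m)$ for all $m$. The number $\ell_R\in[1,\infty]$ attached to $\Lambda$ is given by \eqref{eq:ell}.
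\end{definition}

Every profile satisfies
\begin{equation}\label{eq:prof}
\Lambda(2R)\le2\Lambda(R),\qquad \min(r,m)\,\bL(m)\le\Lambda(r)\quad\text{for all }r,m .
\end{equation}

\begin{example}\label{ex:prof}
Unless $\Gamma=0$, the partial sums $\Lambda(m)=\lambda_1+\dots+\lambda_m$ form a profile. The numerator in \eqref{eq:ell} exceeds the denominator by $\log\{\Lambda(m)/\Lambda(R)\}$, and the denominator is at least one. Hence $\ell_R$ is finite and
\begin{equation}\label{eq:own}
\ell_R\Lambda(R)\le\Lambda(R)\log\frac{e\tr\Gamma}{\Lambda(R)}\le\tr\Gamma .
\end{equation}
Another example is the power profile $\Lambda(m)=\gamma m^{1-1/p}$ with $p\ge1$. It has $\ell_R=p$, and by H\"older's inequality it dominates every law with $\|\Gamma\|_p\le\gamma$.
\end{example}

\section{Methodology}\label{sec:meth}

\subsection{The Median of Several Covariance Estimates}

Let $Y_1,\dots,Y_k$ be averages of the $Z_i$ over disjoint blocks. We combine them by minimising $\sum_b\|\sY_b-\sG\|_1$ over $G$, so that a residual is measured by the sum of its scores. This is a geometric median of means in the sense of Minsker \cite{M15}. It is also a non-smooth version, applied to block means, of the matrix M-estimator in \cite{M18}. For diagonal matrices it reduces to the coordinatewise median of means, which was recently studied in $\ell_p$ norms in \cite{ACHLZ}.

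In infinite dimensions the scores of $Y_b$ need not be summable, so we first discard the very small ones. Fix an orthonormal basis $(U_i)_{i\ge1}$ of $\cS_2(\cH)$ consisting of separable operators, and put
\begin{equation}\label{eq:delta}
\delta^2=\frac1{Rk}\sum_{b=1}^k\sum_{i\ge1}2^{-i}\langle Y_b-Y_1,U_i\rangle^2 .
\end{equation}

\begin{definition}\label{def:med}
If $\delta=0$, all the $Y_b$ coincide, and we set $Y_b'=Y_b$ and $\Med(Y_1,\dots,Y_k)=Y_1$. Otherwise, let $Y_b'$ consist of the terms of $Y_b$ with score larger than $\delta$. Let $\mathcal U_1$ and $\mathcal U_2$ be the finite-dimensional spaces spanned by the left and the right factors of $Y_1',\dots,Y_k'$. Then $\Med(Y_1,\dots,Y_k)$ is the minimiser of $\sum_b\|\sY_b'-\sG\|_1$ over $G\in\operatorname{span}\{A\ct B:A\in\mathcal U_1,\,B\in\mathcal U_2\}$ that has the smallest Hilbert--Schmidt norm.
\end{definition}

At least half of a scalar sample lies on or above its median. The only property of $\Med$ that we need is the following operator version of this fact.

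\begin{lemma}\label{lem:half}
Let $F_b$ be the spectral projection of $\dil\{Y_b'-\Med(Y_1,\dots,Y_k)\}$ for the interval $[0,\infty)$. Then $k^{-1}\sum_bF_b\succeq I/2$.
\end{lemma}

\subsection{Estimation}

The right number of blocks turns out to be of order $\ell_R$, which is unknown. We therefore try all powers of two and compare the results on held-out data.

\begin{algo}\label{alg}
Given $R$ and $N\ge16$, put $N'=\lfloor N/4\rfloor$ and $J=\lfloor\log_2N'\rfloor-1$.
\begin{enumerate}
\item For $j=0,\dots,J$, form $2^j$ disjoint blocks of size $\lfloor2^{-j}N'\rfloor$ from $Z_1,\dots,Z_{N'}$. Let $T_j$ be the best $R$-separable approximation of the median of the block averages.
\item From $Z_{N'+1},\dots,Z_{2N'}$, form disjoint batches of sizes $\lfloor2^{-j-1}N'\rfloor$, $j=0,\dots,J-1$. Let $V_j$ be the average of batch $j$.
\item Set $G_J=T_J$. For $j=J-1,\dots,0$, let $G_j$ be whichever of $T_j$ and $G_{j+1}$ is closer to $V_j$ in $\|\cdot\|_2$.
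\item Return $\widetilde C_{R,N}=G_0$.
\end{enumerate}
\end{algo}

Ties are broken by a fixed measurable rule. The order of the comparisons matters: candidate $j$ only faces the batches $V_j,\dots,V_0$, which are large enough for the accuracy expected of it. Both truncation and selection are controlled by the usual basic inequality for least squares, which we record in the following form.

\begin{lemma}\label{lem:basic}
Suppose that $\|Y-G\|_2\le\|Y-G'\|_2$. Let $U=(G-G')/\|G-G'\|_2$, with $U=0$ if $G=G'$. Then
\[
\|G-C\|_2\le\|G'-C\|_2+2|\langle Y-C,U\rangle| .
\]
In particular, $\|[Y]_R-C\|_2\le b_R+2\|Y-C\|_{(2R)}$ for every $Y\in\cS_2(\cH)$.
\end{lemma}

\subsection{A Cross-fitted Estimator}

Algorithm~\ref{alg} solves convex problems of the size of the full covariance. A cheaper procedure suffices for the power profile with $p=2$. Let $Y_1,Y_2,Y_3$ be averages over three disjoint blocks of $\lfloor N/6\rfloor$ of the $Z_i$. Let $P$ project onto the eigenvectors of
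\[
S=\tfrac12(\sY_1\sY_2^*+\sY_2\sY_1^*)
\]
that belong to its $R$ largest positive eigenvalues, or to all positive eigenvalues if there are fewer. Define the $R$-separable estimator $\check C_{R,N}$ by $\check\sC_{R,N}=P\sY_3$.

Multiplying independent halves of a sample is a known device in high-dimensional principal component analysis \cite{YA}. Here it is compatible with the partial inner product calculus of \cite{MSP}. Since $\sY_bB$ is an average of the matrices $W_iBW_i^*$, one application of $S$ on a $K\times K$ grid costs $\mathcal O(NK^3)$ operations, and no four-way array is formed.

\section{Non-asymptotic Theory}\label{sec:theory}

\subsection{Data with a Finite Fourth Moment}

Our main result replaces \eqref{eq:msp}. It makes no assumption on the scores of $C$.

\begin{theorem}\label{thm:upper}
There is a universal constant $c$ with the following property. Let $X_1,\dots,X_N$ be i.i.d.\ in $\cH_1\otimes\cH_2$ with $\E\|X\|^4<\infty$, and let $R\ge1$. For every profile $\Lambda$ that dominates the law of $X$ and satisfies $N\ge2^{25}\ell_R$,
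\[
\big(\E\|\widetilde C_{R,N}-C\|_2^2\big)^{1/2}\le\Big(\sum_{r>R}\sigma_r^2\Big)^{1/2}+c\,\sqrt{\frac{\ell_R\,\Lambda(R)}N}.
\]
\end{theorem}

The bias term keeps its leading constant one. By \eqref{eq:own}, the variance term stays bounded as $R$ grows, whereas $a_R\ge\|C\|_2\sum_{r\le R}\sigma_r^{-1}$ diverges. An average of all the $Z_i$ has variance of order $\tr\Gamma/N$. The theorem shows that, apart from the factor $\ell_R$, only the $R$ largest eigenvalues of $\Gamma$ have to be paid for.

To state the converse, define the minimax risk
\[
\mathfrak M_N(\Lambda,R)=\inf_{\widehat C}\,\sup\,\E\|\widehat C-C\|_2^2 .
\]
The supremum is over laws dominated by $\Lambda$ with $\DoS(C)\le R$. The infimum is over all estimators, which may depend on $\Lambda$ and need not be $R$-separable.

\begin{theorem}\label{thm:lower}
Let $\cH_1$ and $\cH_2$ be infinite-dimensional, and let $\Lambda$ be a profile.
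\begin{itemize}
\item[(a)] For all $R,N\ge1$, $\ \mathfrak M_N(\Lambda,R)\ge\Lambda(R)/(256N)$.
\item[(b)] For $m\ge R\ge2$ and $N\ge2^{13}m^4\ell_R(m)$, $\ \mathfrak M_N(\Lambda,R)\ge\ell_R(m)\Lambda(R)/(640N)$.
\end{itemize}
Consequently, if $R\ge2$ and $\ell_R<\infty$, then for all sufficiently large $N$,
\[
\mathfrak M_N(\Lambda,R)\asymp\frac{\ell_R\,\Lambda(R)}N .
\]
If $R\ge2$ and $\ell_R=\infty$, then $N\mathfrak M_N(\Lambda,R)\to\infty$.
\end{theorem}

A single estimator is therefore optimal for all profiles at once. For the power profile the risk is of order $p\gamma R^{1-1/p}/N$, with the correct dependence on $p$. For $\Lambda(m)=\gamma\min(m,d)$ and $2\le R\le d$, it is of order $\gamma R\log(ed/R)/N$.

When $\ell_R$ is bounded, part (a) matches Theorem~\ref{thm:upper} for all $R$ and all admissible $N$. We do not determine whether an unbounded factor $\ell_R$ is needed when $R=1$, or at sample sizes below those in part (b).

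The theorems also settle the trade-off between bias and variance when $R$ grows with $N$.

\begin{corollary}\label{cor:decay}
Let $\cH_1,\cH_2$ be infinite-dimensional, $p\ge1$, $\tau>1/2$ and $N\ge\max(\gamma,2^{25}p)$. Consider the laws dominated by $\gamma m^{1-1/p}$ whose scores satisfy $\sigma_r\le r^{-\tau}$. Up to constants depending on $p$ and $\tau$, the minimax mean squared error over these laws is
\[
(\gamma/N)^{(2\tau-1)/(2\tau-1/p)} .
\]
It is attained by $\widetilde C_{R,N}$ with $R=\lceil(N/\gamma)^{1/(2\tau-1/p)}\rceil$.
\end{corollary}

For comparison, the rate stated in \cite{MSP} for such scores corresponds to a squared error of order $N^{-(2\tau-1)/(2\tau+3/2)}$.

\begin{remark}\label{rem:light}
The known guarantees for light tails carry over to $\widetilde C_{R,N}$. Let $\bar Z$ be the average of $Z_1,\dots,Z_{N'}$, so that $T_0=[\bar Z]_R$. Two applications of Lemma~\ref{lem:basic} give the deterministic bound
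\[
\|\widetilde C_{R,N}-C\|_2\le b_R+2\sqrt{2R}\,\{\sigma_1(\bar Z-C)+\sigma_1(V_0-C)\}.
\]
Both $\bar Z$ and $V_0$ are sample covariances based on a number of copies of $W$ proportional to $N$. The leading score of their error is exactly the quantity bounded in \cite{TH} and \cite[Section~3]{PR}. Hence $\widetilde C_{R,N}$ attains the rates of those papers whenever their assumptions hold for these two samples. If $X$ is Gaussian, then $W$ is a centred Gaussian with the same covariance.
\end{remark}

\subsection{Data with Bounded Kurtosis}

We say that $X$ has \emph{kurtosis at most $\kappa$}, where $\kappa\ge1$, if
\[
\E\langle X-\E X,f\rangle^4\le\kappa\langle f,Cf\rangle^2\qquad\text{for all }f\in\cH .
\]
This is a common assumption in functional data analysis. Let $M_1=\E WW^*$ and $M_2=\E W^*W$ be the marginal covariances, that is, the partial traces of $C$.

\begin{theorem}\label{thm:kurt}
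If $\E\|X\|^4<\infty$, $R\ge1$ and $N\ge6$, then
\[
\big(\E\|\check C_{R,N}-C\|_2^2\big)^{1/2}\le b_R+5\bigg(\frac{\sqrt R\,\max_i\|\Gamma_i\|_2}{\lfloor N/6\rfloor}\bigg)^{1/2}.
\]
If $X$ has kurtosis at most $\kappa$, then $\|\Gamma_i\|_2\le2\kappa\|M_i\|_2^2$ for $i=1,2$.
\end{theorem}

The variance is thus at most of order $\kappa\sqrt R\,(\|M_1\|_2^2+\|M_2\|_2^2)/N$. By Example~\ref{ex:prof}, Theorem~\ref{thm:upper} gives the same order for $\widetilde C_{R,N}$. Its constants are very large, however, and we have not tried to optimise them.

\subsection{Data on a Regular Grid}

Now let $\cH_i=\R^{K_i}$, so that $\|\cdot\|_2$ is the Frobenius norm. Every covariance is then $\min(K_1,K_2)^2$-separable. Let $\mathcal K$ be the class of laws with kurtosis at most $\kappa$, $C\preceq I$ and $\DoS(C)\le R$.

\begin{theorem}\label{thm:grid}
Let $\kappa\ge18$ and $1\le R\le\min(K_1,K_2)^2$.
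\begin{itemize}
\item[(a)] For all $K_1,K_2,N\ge1$,
\[
\psi\ \lesssim\ \inf_{\widehat C}\sup_{\mathcal K}\E\|\widehat C-C\|_2^2\ \lesssim\ \kappa\psi,\qquad
\psi=K_1K_2\min\Big\{1,\frac{\sqrt R\,(K_1+K_2)}N\Big\}.
\]
\item[(b)] If $16\le N\le K_1K_2/1024$, the truncated empirical covariance satisfies
\[
\sup_{\mathcal K}\E\|\widehat C_{R,N}-C\|_2^2\gtrsim(K_1K_2)^2/N .
\]
\end{itemize}
\end{theorem}

Take $K_1=K_2=K$. The optimal rate $\sqrt RK^3/N$ is the geometric mean of the Gaussian rate $RK^2/N$ and the unstructured rate $K^4/N$. Part (b) shows that $\widehat C_{R,N}$ only achieves the last of these, even for $R=1$.

\begin{remark}
The squared operator norm bounds of \cite{M18,CG}, applied to $\sZ$, are at least of order $\lambda_1/N$. After truncation they give at best $R\lambda_1/N$. In the class $\mathcal K$, $\lambda_1$ can be of order $K^3$. Indeed, let $X=xy^\top$ with independent vectors $x,y$ of random signs. Then $W$ has rank at most two, and testing $\Gamma_1$ on $I/\sqrt K$ gives
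\[
\lambda_1\ge K^{-1}\E\|W^*W-KI\|_2^2\ge K^3/2-K^2 .
\]
Those bounds therefore yield $RK^3/N$ over $\mathcal K$ and miss the optimum by a factor $\sqrt R$. The bound of \cite{CG} also involves a directional variance. Over smaller classes in which that variance is suitably restricted, it can avoid a logarithmic factor.
\end{remark}

\section{Appendices}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}
\numberwithin{lemma}{subsection}
\numberwithin{proposition}{subsection}

Appendix~\ref{app:A} proves the two lemmas of Section~\ref{sec:meth}. Appendix~\ref{app:B} contains the main argument, which bounds the error of the median. The results of Section~\ref{sec:theory} are proved in Appendix~\ref{app:C}.

\subsection{Proofs of the Results in Section~\ref{sec:meth}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
If $\delta=0$, then $F_b=I$. Otherwise, let $G$ be the median. The first-order condition for the convex problem in Definition~\ref{def:med} provides contractions $\mathscr S_b:\mathcal U_2\to\mathcal U_1$ such that
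\[
\sum_b\mathscr S_b=0,\qquad \langle\mathscr S_b,\sY_b'-\sG\rangle=\|\sY_b'-\sG\|_1 .
\]
Extend them by zero. The second identity forces $\mathscr S_bv=u$ and $\mathscr S_b^*u=v$ for every singular pair $(u,v)$ of $\sY_b'-\sG$ with positive singular value. So the self-adjoint contraction $\dil(S_b)$ acts as $-I$ on the range of $I-F_b$, and therefore $\dil(S_b)\preceq2F_b-I$. Summing over $b$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Expanding both squared distances around $C$ gives
\[
\|G-C\|_2^2-\|G'-C\|_2^2\le2\langle Y-C,G-G'\rangle\le2|\langle Y-C,U\rangle|\,(\|G-C\|_2+\|G'-C\|_2).
\]
This proves the first claim. For the second, take $G=[Y]_R$ and $G'=[C]_R$, so that $\DoS(U)\le2R$.
\end{proof}

\subsection{Perturbation Bounds}\label{app:B}

Each block may have a large error in many directions. The median is affected only by directions in which a sizeable fraction of the blocks are wrong together. Lemma~\ref{lem:det} makes this precise, and Lemma~\ref{lem:overlap} shows that there are few such directions.

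Put $\varepsilon=2^{-18}$. We call self-adjoint operators $E_1,\dots,E_k$ \emph{$(t,q)$-trimmable} if there are finite-rank projections $P_1,\dots,P_k$ such that $\|E_b(I-P_b)\|_\infty\le t$ for all $b$, and $k^{-1}\sum_bP_b$ has at most $q$ eigenvalues larger than $\varepsilon$.

\begin{lemma}[Perturbation bound for the median]\label{lem:det}
Let $D,E_1,\dots,E_k$ be self-adjoint Hilbert--Schmidt operators, and let the non-zero eigenvalues of $D$ be $\pm d_1,\pm d_2,\dots$ with $d_j>0$. Put $F_b=\one_{[0,\infty)}(E_b-D)$ and assume that $k^{-1}\sum_bF_b\succeq I/2$. Let $\theta_l=(9/8)^l\theta_0$ with $\theta_0>0$. If $E_1,\dots,E_k$ are $(\theta_l/8,q_l)$-trimmable for every $l\ge0$, then
\[
\sum_{j:\,d_j>\theta_0}d_j^2\le21\sum_{l\ge0}\theta_l^2q_l .
\]
\end{lemma}

\begin{proof}
Fix $l$, write $\theta=\theta_l$, and let $P_b$ be the trimming projections at this level. Let $\Pi=\one_{(\theta,9\theta/8]}(D)$ and $\nu_l=\rank\Pi$. Let $Q$ be the spectral projection of $k^{-1}\sum_bP_b$ for $(\varepsilon,1]$. Then $\rank Q\le q_l$, and by the Cauchy--Schwarz inequality every unit vector $u$ satisfies
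\begin{equation}\label{eq:small}
k^{-1}\sum_b\|P_b(I-Q)u\|\le\sqrt\varepsilon .
\end{equation}

Let $K_b=\varphi(E_b-D)$, where $\varphi(x)=(\theta+x)^{-1}$ for $x\ge0$ and $\varphi(x)=0$ for $x<0$. Then $\|K_b\|_\infty\le1/\theta$ and $F_b=K_b(\theta I-D+E_b)$. Write $D=D_{\le}+D_{>}$, where $D_>$ carries the eigenvalues of modulus larger than $\theta$. Put $L_b=F_b-K_b(\theta I-D_\le)$, so that $\|L_b\|_\infty\le3$. We use the formula for $F_b$ in the second term of $F_b\Pi=F_bP_b\Pi+F_b(I-P_b)\Pi$, and obtain
\[
F_b\Pi=K_b\big\{(\theta I-D)+E_b(I-P_b)\big\}\Pi+L_bP_b\Pi+K_bD_>P_b\Pi .
\]
The first term on the right has rank at most $\nu_l$ and operator norm at most $1/8+1/8$. The other two terms add up to
\[
\big\{L_bP_bQ\Pi+K_bD_>QP_b\Pi\big\}+\big\{L_bP_b(I-Q)\Pi+K_bD_>(I-Q)P_b\Pi\big\}.
\]
The first bracket has rank at most $2q_l$. In the second, expand $\Pi$ and $D_>$ in eigenvectors of $D$ and apply \eqref{eq:small}. Its trace norm, averaged over $b$, is then at most $3\sqrt\varepsilon\,\nu_l+2\sqrt\varepsilon\,\theta^{-1}\sum_{d_j>\theta}d_j$.

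If a contraction $A$ equals $A'+A''$, then $\|A\|_2^2\le\rank A'+\|A''\|_1$. This holds because the $(j+\rank A')$-th singular value of $A$ is at most the $j$-th singular value of $A''$. Applying this to $A=F_b\Pi$ gives
\[
\frac{\nu_l}2\le\frac1k\sum_b\|F_b\Pi\|_2^2\le2q_l+\frac{\nu_l}4+3\sqrt\varepsilon\,\nu_l+\frac{2\sqrt\varepsilon}{\theta}\sum_{d_j>\theta}d_j .
\]
Since $\nu_l\le\theta^{-1}\sum_{d_j>\theta}d_j$, it follows that
\[
\theta_l^2\nu_l\le8\theta_l^2q_l+20\sqrt\varepsilon\,\theta_l\sum_{d_j>\theta_l}d_j .
\]

Let $s=\sum_{d_j>\theta_0}d_j^2$, which is finite. We have $s\le(9/8)^2\sum_l\theta_l^2\nu_l$ and $\sum_{l:\theta_l<d}\theta_l\le9d$. Summing over $l$ therefore gives
\[
s\le\frac{81}8\sum_l\theta_l^2q_l+\frac{81}{64}\cdot\frac{180}{512}\,s .
\]
The coefficient of $s$ on the right is less than $1/2$, and the lemma follows.
\end{proof}

\begin{lemma}[Overlap of independent projections]\label{lem:overlap}
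Let $P_1,\dots,P_k$ be i.i.d.\ finite-rank projections with trace-class mean $\Xi$, and let $p$ be an integer with $2\le p\le k$. The expected number of eigenvalues of $\sum_bP_b$ larger than $2p$ is at most $(2ek/p)^{2p}\tr\Xi^p$.
\end{lemma}

\begin{proof}
For a set $B=\{b_1<\dots<b_j\}$, write $P_B=P_{b_1}\cdots P_{b_j}$. Work in the complexified space. For $|z|=1$, each factor $I+(z-1)P_b$ is unitary. Expand the ordered product of these factors, and group the terms with at least $p$ projections according to their first $p$ indices:
\[
\prod_{b=1}^k\{I+(z-1)P_b\}=\sum_{|B|<p}(z-1)^{|B|}P_B+(z-1)^p\sum_{|B|=p}P_B\prod_{b>\max B}\{I+(z-1)P_b\}.
\]
Let $u$ be a unit eigenvector of $\sum_bP_b$ with eigenvalue larger than $2p$. The polynomial $f(z)=\sum_{|B|<p}(z-1)^{|B|}\langle P_Bu,u\rangle$ has degree less than $p$, and
\[
f'(1)>2p,\qquad \max_{|z|=1}|f(z)|\le1+2^p\sum_{|B|=p}\|P_B^*u\| .
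\]
Bernstein's inequality for polynomials states that $\max_{|z|=1}|f'|\le\deg(f)\max_{|z|=1}|f|$. Hence $2^p\sum_{|B|=p}\|P_B^*u\|\ge1$, and so $1\le4^p\binom kp\sum_{|B|=p}\|P_B^*u\|^2$. Sum this over an orthonormal family of such eigenvectors. Their expected number is at most
\[
4^p\binom kp^2\,\E\|P_1\cdots P_p\|_2^2 .
\]

It remains to show that $\E\|P_1\cdots P_p\|_2^2\le\tr\Xi^p$. This is a H\"older-type estimate of the kind used by Buchholz \cite{B}, and we include a proof. Put $A_1=\Xi$ and $A_{j+1}=\E[P_1A_jP_1]$. By independence, the expectation in question equals $\tr A_p$.

Let $1\le j\le p-2$, and let $A,A'\succeq0$ satisfy $\|A\|_{p/j}=\|A'\|_{p/(p-1-j)}=1$. Put $\alpha=(p-1)/j$ and $\beta=(p-1)/(p-1-j)$, so that $1/\alpha+1/\beta=1$. Let $(a_i,x_i)$ and $(a'_h,y_h)$ be complete systems of eigenpairs of $A$ and $A'$. Young's inequality gives
\[
\tr(P_1AP_1A')=\sum_{i,h}a_ia'_h\langle x_i,P_1y_h\rangle^2\le\alpha^{-1}\tr(A^\alpha P_1)+\beta^{-1}\tr(A'^{\beta}P_1).
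\]
Both $A^\alpha$ and $A'^\beta$ have unit norm in the Schatten class of order $p/(p-1)$. The expectation of the right-hand side is thus at most $\|\Xi\|_p$. By duality, $\|A_{j+1}\|_{p/(j+1)}\le\|\Xi\|_p\|A_j\|_{p/j}$. Induction gives $\|A_{p-1}\|_{p/(p-1)}\le\|\Xi\|_p^{p-1}$, and finally $\tr A_p=\tr(A_{p-1}\Xi)\le\|\Xi\|_p^p$.
\end{proof}

We also need a simple variance bound. Let $\|U\|_2\le1$ and $\DoS(U)\le r$, and let $P$ project onto the range of $\mathscr U$. If $\Lambda$ dominates the law of $X$, then
\begin{equation}\label{eq:dir}
\E\langle Z-C,U\rangle^2\le\E\|P(\sZ-\sC)\|_2^2=\tr(P\Gamma_1)\le\Lambda(r).
\end{equation}

\begin{proposition}\label{prop:med}
Let $\Lambda$ dominate the law of $X$, let $p\ge2\ell_R$ be an integer, and put $k=2^{19}p$. If $Y_1,\dots,Y_k$ are averages over disjoint blocks of $n$ copies of $Z$, then
\[
\E\|\Med(Y_1,\dots,Y_k)-C\|_{(2R)}^2\lesssim\Lambda(R)/n .
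\]
\end{proposition}

\begin{proof}
Let $E_b=\dil(Y_b-C)$, so that $\E E_b^2=\Gamma/n$. Put $a_0=(2^{20}e)^2$ and $\mu_j=a_0\lambda_j/n$.

\emph{Step 1: trimming at one level.} Fix $t>0$. Let $T$ project onto the eigenvectors of $\Gamma$ with $\mu_j>t^2$, and define
\[
P_b^\circ=\one_{(t^2,\infty)}\big((I-T)E_b^2(I-T)\big),\qquad P_b=T+P_b^\circ .
\]
The ranges of $T$ and $P_b^\circ$ are orthogonal. Hence $P_b$ is a projection, $I-P_b=(I-T)(I-P_b^\circ)$, and $\|E_b(I-P_b)\|_\infty\le t$. Moreover,
\[
\E P_b^\circ\preceq(I-T)\Gamma(I-T)/(nt^2).
\]
Let $q(t)$ be the number of eigenvalues of $\sum_bP_b$ larger than $\varepsilon k=2p$. Then $E_1,\dots,E_k$ are $(t,q(t))$-trimmable. Lemma~\ref{lem:overlap}, applied to the $P_b^\circ$, gives
\[
\E q(t)\le\rank T+\sum_{j:\,\mu_j\le t^2}(\mu_j/t^2)^p=\sum_j\min(1,\mu_j/t^2)^p .
\]

\emph{Step 2: summing over levels.} Let $t_l=(9/8)^lt_0$, where $t_0^2=ea_0\bL(R)/n$. For $j\le R$, we use $p\ge2$ to get
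\[
\sum_lt_l^2\min(1,\mu_j/t_l^2)^p\le\sum_{l:\,t_l^2\le\mu_j}t_l^2+\sum_{l:\,t_l^2>\mu_j}\mu_j^2/t_l^2\le10\mu_j .
\]
For $j>R$, the inequalities $\lambda_j\le\bL(j)$ and $\ell_R(j)\le\ell_R$ give
\[
\frac{\mu_j}{t_0^2}\le\frac{\bL(j)}{e\bL(R)}\le\Big(\frac R{ej}\Big)^{1/\ell_R}.
\]
Since $p\ge2\ell_R$, this implies $(\mu_j/t_0^2)^p\le(R/j)^2$, and so $\sum_lt_l^2(\mu_j/t_l^2)^p\le5t_0^2(R/j)^2$. Summing over all $j$,
\begin{equation}\label{eq:levels}
\sum_{l\ge0}t_l^2\,\E q(t_l)\le10a_0\Lambda(R)/n+5Rt_0^2\lesssim\Lambda(R)/n .
\end{equation}

\emph{Step 3: conclusion.} Let $G$ be the median, $D=\dil(G-C)$ and $E_b'=\dil(Y_b'-C)$. Then $\|E_b'-E_b\|_\infty\le\delta$. Let $l_0$ be the first index with $t_{l_0}\ge\delta$, so that $t_{l_0}\le\max(t_0,9\delta/8)$. For $l\ge l_0$, the operators $E_b'$ are $(2t_l,q(t_l))$-trimmable. By Lemma~\ref{lem:half}, we may apply Lemma~\ref{lem:det} to $D$ and the $E_b'$, for each realisation, with $\theta_0=16t_{l_0}$. This gives
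\[
\|G-C\|_{(2R)}^2\le2R\theta_0^2+\sum_{d_j>\theta_0}d_j^2\lesssim Rt_0^2+R\delta^2+\sum_{l\ge0}t_l^2q(t_l).
\]
By \eqref{eq:delta} and \eqref{eq:dir}, $R\,\E\delta^2\le2\Lambda(1)/n$. Taking expectations and using \eqref{eq:levels} completes the proof.
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:theory}}\label{app:C}

\subsubsection{Data with a Finite Fourth Moment}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $p$ be the smallest power of two with $p\ge2\ell_R$, and define $j_*$ by $2^{j_*}=2^{19}p$. Then $2^{j_*+1}<2^{22}\ell_R\le N'$, so $j_*\le J$. The blocks used for $T_{j_*}$ have size $\gtrsim N/\ell_R$. Lemma~\ref{lem:basic} and Proposition~\ref{prop:med} give, for a universal $c'$,
\[
\big(\E\|T_{j_*}-C\|_2^2\big)^{1/2}\le b_R+c'\sqrt{\ell_R\Lambda(R)/N}.
\]

For $j<J$, let $U^{(j)}$ be the normalised difference of $T_j$ and $G_{j+1}$, and put $\xi_j=|\langle V_j-C,U^{(j)}\rangle|$. Put $\xi_J=0$. By Lemma~\ref{lem:basic}, for $j<J$,
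\[
\|G_j-C\|_2\le\min\{\|T_j-C\|_2,\|G_{j+1}-C\|_2\}+2\xi_j .
\]
Therefore $\|G_0-C\|_2\le\|T_{j_*}-C\|_2+2\sum_{j\le j_*}\xi_j$.

The operator $U^{(j)}$ is $2R$-separable and independent of $V_j$. By \eqref{eq:dir} and \eqref{eq:prof}, $\E\xi_j^2\lesssim2^j\Lambda(R)/N$. Hence
\[
\sum_{j\le j_*}(\E\xi_j^2)^{1/2}\lesssim\sqrt{2^{j_*}\Lambda(R)/N}\lesssim\sqrt{\ell_R\Lambda(R)/N},
\]
and Minkowski's inequality finishes the proof.
\end{proof}

For the lower bounds we use Fano's inequality in its standard form \cite[Chapter~2]{T}. If $g$ laws have pairwise Kullback--Leibler divergences at most $\beta$, then any rule for identifying the true law has average error probability at least $1-(\beta+\log2)/\log g$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $(e_i)$ and $(f_i)$ be orthonormal sequences in $\cH_1$ and $\cH_2$.

(a) Put $K=\lfloor\sqrt R\rfloor$ and $x=\sum_{i\le K}e_i\otimes f_i$. Let $0<s^2\le\bL(R)/(8N)$. We compare the law $X=0$ with the law of $X=\zeta x$. Here $\zeta$ takes each of the values $\pm\sqrt{2Ns}$ with probability $1/(4N)$ and vanishes otherwise.

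Under the second law, $C=s\,x\otimes x$ has $K^2$ non-zero scores, all equal to $s$. Also, $Z=\frac12(\zeta-\zeta')^2\,x\otimes x$ for an independent copy $\zeta'$, and
\[
\tfrac14\E(\zeta-\zeta')^4=Ns^2+\tfrac32s^2\le4Ns^2 .
\]
Thus $\Gamma$ has at most $2R$ non-zero eigenvalues, each at most $\bL(R)/2$. By \eqref{eq:prof}, the law is dominated by $\Lambda$.

Under the second law, the whole sample vanishes with probability at least $1/2$. The value of an estimator on the zero sample is at distance at least $Ks/2$ from one of the two covariances. Its larger risk is therefore at least
\begin{equation}\label{eq:two}
K^2s^2/8\ge Rs^2/32 .
\end{equation}
Taking $s^2=\bL(R)/(8N)$ proves (a).

(b) We hide $R-1$ raised variances among many cells that fluctuate. A separable background absorbs the means of the other cells, which keeps $C$ exactly $R$-separable. Put
\[
\rho=\frac{\bL(R)}{\bL(m)}\ge1,\quad a=\frac{\ell_R(m)}4,\quad u=\frac{\bL(R)}{10},\quad L=\sqrt{\frac{uN}a},\quad g=4\Big\lceil\frac mR\Big\rceil,\quad d=(R-1)g\le8m .
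\]
Split $\{1,\dots,d\}$ into $R-1$ groups of size $g$, and let $\Omega$ contain one index from each group. Put $\vartheta_j=a/\rho+a\one\{j\in\Omega\}$. Take independent variables $\pi_j\sim\mathrm{Poisson}(\vartheta_j/N)$ and independent random signs $\epsilon_{ij}$, and define
\[
X=\sum_{i,j\le d}\epsilon_{ij}\sqrt{y_{ij}}\;e_i\otimes f_j,\qquad y_{jj}=L\pi_j,\qquad y_{ij}=\frac{La}{\rho N}\quad(i\ne j).
\]
The cells of $X$ are independent and centred. Let $\Delta_j=(e_j\otimes e_j)\ct(f_j\otimes f_j)$, and write $I_d$ for the projection onto the first $d$ basis vectors of either space. Then
\[
C=\frac{La}{\rho N}\,I_d\ct I_d+\frac{La}N\sum_{j\in\Omega}\Delta_j ,
\]
so that $\DoS(C)\le R$.

\emph{Domination.} Let $Z$ be formed from $X$ and an independent copy $X'$, and let $Z_0$ be its conditional expectation given all the Poisson variables. The cross terms vanish, so $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'=\E[\dil(Z_0-C)^2]$ and $\Gamma''=\E[\dil(Z-Z_0)^2]$. We have
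\[
Z_0-C=\frac L2\sum_{j\le d}\Big(\pi_j+\pi_j'-\frac{2\vartheta_j}N\Big)\Delta_j .
\]
The non-zero eigenvalues of $\Gamma'$ are therefore $L^2\vartheta_j/(2N)=\frac u2(\rho^{-1}+\one\{j\in\Omega\})$, each occurring twice. By \eqref{eq:prof}, the sum of the $r$ largest is at most
\[
\frac u2\min(r,2R)+\frac u{2\rho}\min(r,16m)\le\frac{\bL(R)\min(r,R)+8\bL(m)\min(r,m)}{10}\le\frac9{10}\Lambda(r).
\]
Next, index the cells by $\alpha,\beta$ and put $c_\alpha=\E X_\alpha^2$. The $(\alpha,\beta)$ entry of $Z-Z_0$ is $\frac12(X_\alpha-X_\alpha')(X_\beta-X_\beta')$ if $\alpha\ne\beta$, and $-X_\alpha X_\alpha'$ if $\alpha=\beta$. In both cases its second moment is $c_\alpha c_\beta$. Since $\tr C\le2d^2La/N$ and $N\ge8d^4a$,
\[
\tr\Gamma''=2(\tr C)^2\le8d^4au/N\le u\le\Lambda(1)/10 .
\]
Hence the law is dominated by $\Lambda$, for every $\Omega$.

\emph{Risk.} Draw $\Omega$ uniformly. Fix one group and condition on the choices in the other groups. The data are functions of the Poisson variables and the signs. For two different choices in this group, the divergence between the laws of the sample is therefore at most
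\[
\mathrm{KL}\big(\mathrm{Poisson}(a/\rho+a),\mathrm{Poisson}(a/\rho)\big)+\mathrm{KL}\big(\mathrm{Poisson}(a/\rho),\mathrm{Poisson}(a/\rho+a)\big)=a\log(1+\rho).
\]
This is at most $a\log(e\rho)=\frac14\log(em/R)\le\frac14\log g$. As $g\ge4$, Fano's inequality shows that every rule misidentifies the chosen index with probability at least $1/4$.

The $\Delta_j$ are orthonormal. Within the group, the coefficient vectors $(\langle C,\Delta_j\rangle)_j$ for two different choices are at distance $\sqrt2La/N$. Given an estimator, select the choice whose coefficient vector is nearest to that of the estimator. A wrong selection entails a squared error of at least $\frac12(La/N)^2=ua/(2N)$ on these coefficients. Summing over the groups,
\[
\mathfrak M_N(\Lambda,R)\ge\frac{(R-1)ua}{8N}\ge\frac{\ell_R(m)\Lambda(R)}{640N}.
\]

If $\ell_R<\infty$, choose $m$ with $\ell_R(m)\ge\ell_R/2$ and combine (b) with Theorem~\ref{thm:upper}. If $\ell_R=\infty$, apply (b) with $\ell_R(m)$ arbitrarily large.
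\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
Take the stated $R$. Then $b_R^2\le R^{1-2\tau}/(2\tau-1)$, and $\gamma R^{1-1/p}/N$ is of order $R^{1-2\tau}$. Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, note that $\bL(R)/N\ge R^{-2\tau}$, so we may take $s^2=R^{-2\tau}/8$ in \eqref{eq:two}. Both laws used there then satisfy $\sigma_r\le r^{-\tau}$, and the risk is at least $R^{1-2\tau}/256$.
\end{proof}

\subsubsection{Data with Bounded Kurtosis}

\begin{proof}[Proof of Theorem~\ref{thm:kurt}]
Write $n=\lfloor N/6\rfloor$, $\gamma=\max_i\|\Gamma_i\|_2$, $w^2=\sqrt R\gamma/n$ and $b=b_R$. Put $\sE_i=\sY_i-\sC$ and $\sF=\sE_1+\sE_2$. Let $P_*$ project onto the first $R$ left singular vectors of $\sC$, and let $Q$ project onto its first $2R$ right singular vectors. Put $\Delta=P-P_*$ and $x=\|(I-P)\sC\|_2$. Then $x\ge b$, $\|\Delta\|_2\le\sqrt{2R}$ and $\|\Delta\sC\|_2\le x+b$.

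The choice of $P$ ensures that $\tr(\Delta S)\ge0$. Hence
\begin{align*}
x^2-b^2&=-\tr(\Delta\sC\sC^*)\le\langle\Delta,S-\sC\sC^*\rangle\\
&=\langle\Delta\sC,\sF Q\rangle+\langle\Delta,\sF(I-Q)\sC^*\rangle+\langle\Delta,\sE_1\sE_2^*\rangle\le(x+b)\alpha+b\beta+\zeta^2,
\end{align*}
where
\[
\alpha=\|\sF Q\|_2,\qquad b\beta=\sqrt{2R}\,\|\sF(I-Q)\sC^*\|_2,\qquad\zeta^2=\sqrt{2R}\,\|\sE_1\sE_2^*\|_2 ,
\]
with $\beta=0$ if $b=0$. Since $b\le(x+b)/2$, it follows that $x\le b+\alpha+\beta/2+\zeta$.

We bound the three terms in turn. First, $\E\alpha^2=2\tr(Q\Gamma_2)/n\le2\sqrt2\,w^2$. Second, $R\sigma_{2R}^2\le b^2$ gives $(\sum_{r>2R}\sigma_r^4)^{1/2}\le b^2/\sqrt R$, and so
\[
b^2\,\E\beta^2=\frac{4R}n\tr\{\Gamma_2(I-Q)\sC^*\sC\}\le4b^2w^2 .
\]
Third, independence gives $\E\|\sE_1\sE_2^*\|_2^2=\tr(\Gamma_2^2)/n^2$, so that $\E\zeta^2\le\sqrt2\,w^2$.

Finally, $\|\check C_{R,N}-C\|_2\le x+\|P\sE_3\|_2$, and $\E\|P\sE_3\|_2^2=\E\tr(P\Gamma_1)/n\le w^2$. The first claim follows from Minkowski's inequality, because $2^{3/4}+1+2^{1/4}+1<5$.

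For the second claim, note that $W$ has kurtosis at most $(\kappa+3)/2\le2\kappa$. By Minkowski's inequality, every sum $q(W)$ of squares of linear functionals satisfies $\E q(W)^2\le2\kappa\{\E q(W)\}^2$. Let $(W',Z')$ be an independent copy of $(W,Z)$. The operator $\sZ^*\sZ'$ maps $B$ to $(W^*W')B(W^*W')^*$, so its Hilbert--Schmidt norm is $\|W^*W'\|_2^2$. We use $\Gamma_1\preceq\E\sZ\sZ^*$, and apply the moment inequality first to $W$ and then to $W'$:
\[
\|\Gamma_1\|_2^2\le\E\|\sZ^*\sZ'\|_2^2=\E\|W^*W'\|_2^4\le2\kappa\,\E\|M_1^{1/2}W'\|_2^4\le4\kappa^2\|M_1\|_2^4 .
\]
The argument for $\Gamma_2$ is symmetric.
\end{proof}

\subsubsection{Data on a Regular Grid}

We need the classical lower bound for an unstructured Gaussian covariance, and recall its proof.

\begin{lemma}\label{lem:gauss}
For $N$ observations from $\mathcal N(0,\Sigma)$ on $\R^d$, the minimax value of $\E\|\widehat\Sigma-\Sigma\|_2^2$ over $\Sigma\preceq I$ is $\gtrsim\min(d,d^2/N)$.
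\end{lemma}

\begin{proof}
Let $d\ge8$. For a universal $c_1\ge1$, at least half of all symmetric $d\times d$ sign matrices $U$ satisfy $\|U\|_\infty\le c_1\sqrt d$ \cite[Section~4.4]{V}. By Hoeffding's inequality and greedy selection, we can choose at least $\frac12e^{d^2/16}\ge e^{d^2/20}$ of these so that any two differ in at least a quarter of their $d(d+1)/2$ free entries.

Put $\Sigma_U=(I+aU)/2$, where $a=c_2/\sqrt{\max(d,N)}$ and $c_2\le1/(2c_1)$. These matrices have spectra in $[1/4,3/4]$, and their squared distances are at least $a^2d^2/8$. The divergences between the corresponding samples are $\lesssim Na^2d^2\le c_2^2d^2$. For $c_2$ small enough, Fano's inequality gives a risk $\gtrsim a^2d^2$, as required. For $d<8$, apply Le Cam's two-point bound \cite[Chapter~2]{T} to $(1\pm a)I/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
By symmetry, assume that $K_1\ge K_2$.

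(a) Since $C\preceq I$, we have $M_1\preceq K_2I$ and $M_2\preceq K_1I$, so $\max_i\|M_i\|_2^2\le K_1^2K_2$. For $N\ge6$, Theorem~\ref{thm:kurt} gives a risk $\lesssim\kappa\sqrt RK_1^2K_2/N$. The zero estimator has risk at most $K_1K_2$ for every $N$. Together these prove the upper bound.

For the lower bound, put $m=\lfloor\sqrt R\rfloor\le K_2$ and $s=\lfloor K_2/m\rfloor\ge K_2/(2m)$. Let $Y$ be a centred Gaussian $K_1\times m$ matrix with arbitrary covariance $\Sigma\preceq I$, and let $\epsilon_1,\dots,\epsilon_s$ be independent random signs. Define
\[
X=(\epsilon_1Y,\dots,\epsilon_sY,0),
\]
where zero columns pad the matrix to width $K_2$. For a test matrix $f$ with corresponding blocks $f_1,\dots,f_s$,
\[
\E\langle X,f\rangle^4\le3\,\E\Big(\sum_i\langle Y,f_i\rangle^2\Big)^2\le9\big(\E\langle X,f\rangle^2\big)^2 .
\]
The covariance $C$ is block diagonal with $s$ copies of $\Sigma$, so $C\preceq I$. Write $\Sigma=\sum_{i,j\le m}\Sigma_{ij}\ct e_ie_j^\top$. Then $C=\sum_{i,j\le m}\Sigma_{ij}\ct B_{ij}$, where $B_{ij}$ is block diagonal with $s$ copies of $e_ie_j^\top$. Hence $\DoS(C)\le m^2\le R$, and the law belongs to $\mathcal K$.

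A sample of $X$ can be simulated from a sample of $Y$. Averaging the $s$ diagonal blocks of an estimator $\widehat C$ gives an estimator $\widehat\Sigma$ with $\|\widehat C-C\|_2^2\ge s\|\widehat\Sigma-\Sigma\|_2^2$. By Lemma~\ref{lem:gauss} with $d=K_1m$, the minimax risk is
\[
\gtrsim s\min(K_1m,K_1^2m^2/N)\gtrsim\psi .
\]

(b) Let $X=t\,xy^\top$, where $x$ and $y$ are vectors of independent random signs. The independent scale $t$ equals $N^{1/4}/2$ with probability $1/N$, and equals $1/2$ otherwise. Then $1/4\le\E t^2\le1/2$ and $\E t^4\le1/8$. The argument used in (a) shows that $xy^\top$ has kurtosis at most $9$, so $X$ has kurtosis at most $18$. Its covariance $(\E t^2)I$ is separable, and the law belongs to $\mathcal K$.

With probability $(1-1/N)^{N-1}\ge1/e$, exactly one observation $X_n$ has the large scale. On this event, put $u=x_n/\sqrt{K_1}$ and $v=y_n/\sqrt{K_2}$. For every $i\ne n$,
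\[
u^\top X_nv-u^\top X_iv\ge\tfrac12(N^{1/4}-1)\sqrt{K_1K_2}\ge\tfrac14N^{1/4}\sqrt{K_1K_2}.
\]
The empirical variance of $N$ numbers, two of which differ by $h$, is at least $h^2/(2N)$. Therefore
\[
\|\widehat C_{R,N}\|_2\ge\sigma_1(\widehat C_N)\ge\langle\widehat C_N,uu^\top\ct vv^\top\rangle\ge\frac{K_1K_2}{32\sqrt N}.
\]
On the other hand, $\|C\|_2\le\frac12\sqrt{K_1K_2}\le K_1K_2/(64\sqrt N)$. The error is thus at least $K_1K_2/(64\sqrt N)$ with probability at least $1/e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHLZ} Aden-Ali, I., Cherapanamjeri, Y., H{\o}gsgaard, M.~M., Larsen, K.~G. and Zhivotovskiy, N. (2026). Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms. arXiv:2611.20176.

\bibitem{B} Buchholz, A. (2001). Operator Khintchine inequality in non-commutative probability. \emph{Mathematische Annalen} \textbf{319} 1--16.

\bibitem{CG} Catoni, O. and Giulini, I. (2017). Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.

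\bibitem{MSP} Masak, T., Sarkar, S. and Panaretos, V.~M. (2020). Separable expansions for covariance estimation. arXiv:2007.12175. Journal version: \emph{Biometrika} \textbf{110} (2023) 225--247.

\bibitem{M15} Minsker, S. (2015). Geometric median and robust estimation in Banach spaces. \emph{Bernoulli} \textbf{21} 2308--2335.

\bibitem{M18} Minsker, S. (2018). Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. \emph{The Annals of Statistics} \textbf{46} 2871--2903.

\bibitem{PPRN} Patarusau, A., Puchkin, N., Rakhuba, M. and Noskov, F. (2025). Dimension-free bounds for covariance estimation with tensor-train structure. arXiv:2510.08174.

\bibitem{PR} Puchkin, N. and Rakhuba, M. (2024). Dimension-free structured covariance estimation. \emph{Conference on Learning Theory}, PMLR \textbf{247}. arXiv:2402.10032.

\bibitem{TH} Tsiligkaridis, T. and Hero, A.~O. (2013). Covariance estimation in high dimensions via Kronecker product expansions. \emph{IEEE Transactions on Signal Processing} \textbf{61} 5347--5360.

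\bibitem{T} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem{VP} Van Loan, C.~F. and Pitsianis, N. (1993). Approximation with Kronecker products. In \emph{Linear Algebra for Large Scale and Real-Time Applications} 293--314. Springer.

\bibitem{V} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem{YA} Yata, K. and Aoshima, M. (2010). Effective PCA for high-dimension, low-sample-size data with singular value decomposition of cross data matrix. \emph{Journal of Multivariate Analysis} \textbf{101} 2060--2077.

\end{thebibliography}
\end{document}
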